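# Wave kernels, the Dirac inequality, and the Fried conjecture on locally symmetric orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Yu proved that the Ruelle zeta function of a unitarily flat bundle on a compact odd dimensional locally symmetric orbifold is meromorphic, and that its leading term at zero is given by the analytic torsion. We give a short proof of the full statement. The non elliptic orbital integrals come from one descent to a Levi subgroup, the elliptic ones are never evaluated, and the acyclic case follows from the Dirac inequality. We use neither the hypoelliptic Laplacian nor any classification of groups or of unitary representations.

## Introduction

Fried [F1] found that on a closed oriented hyperbolic manifold of odd dimension, the analytic torsion of an acyclic unitary representation is determined by the value at zero of a dynamical zeta function. He conjectured [F2] that this holds much more generally. Moscovici and Stanton [MS] took up locally symmetric manifolds of arbitrary rank, and Shen [S1] settled that case. Shen and Yu [SY, Theorem 0.4] extended the result to orbifolds.

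This article gives a new proof of the orbifold theorem, which contains the manifold theorem. The other results of [SY], on holonomy and on the anomaly formula, are neither used nor reproved.

### 0.1. The Fried conjecture on locally symmetric orbifolds

Let $G$ be a closed connected group of real matrices that is stable under transpose. Let $\theta$ be its Cartan involution, $K$ the fixed group of $\theta$, and $\mathfrak g=\mathfrak p\oplus\mathfrak k$ the Cartan decomposition. Fix a symmetric form $B$ on $\mathfrak g$, invariant under $G$ and $\theta$, positive on $\mathfrak p$ and negative on $\mathfrak k$. It makes $X=G/K$ a Riemannian symmetric space.

Let $\Gamma\subset G$ be discrete and cocompact, and put $Z=\Gamma\backslash X$. The group $\Gamma$ may have torsion and need not act effectively. Let $F$ be the flat orbifold bundle with holonomy $\rho:\Gamma\to\mathrm U(r)$, so that $\Omega^\cdot(Z,F)=\Omega^\cdot(X,\mathbf C^r)^\Gamma$. With $\Box^Z$ the Hodge Laplacian and $\det'$ the regularized product of the nonzero eigenvalues, the analytic torsion is
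$$T(F)=\prod_i{\det}'\big(\Box^Z|_{\Omega^i(Z,F)}\big)^{(-1)^ii/2}.$$

Let $[\Gamma_+]$ be the set of non elliptic conjugacy classes of $\Gamma$. Each such class gives a compact orbifold $B_{[\gamma]}$ of closed geodesics of length $\ell_\gamma$, with a circle action and a multiplicity $m_{[\gamma]}$ (see subsection 1.1). Set
$$w(\gamma)=\operatorname{Tr}[\rho(\gamma)]\frac{\chi_{\rm orb}(\mathbb S^1\backslash B_{[\gamma]})}{m_{[\gamma]}},\qquad R_\rho(\sigma)=\exp\Big(\sum_{[\gamma]\in[\Gamma_+]}w(\gamma)e^{-\sigma\ell_\gamma}\Big).\tag{0.1}$$

**Theorem 0.1** (Shen–Yu). *Suppose that $\dim Z$ is odd. The series in (0.1) converges absolutely for $\operatorname{Re}\sigma\gg1$, and $R_\rho$ extends meromorphically to $\mathbf C$. With the explicit constants $C_\rho\in\mathbf R^*$ and $r_\rho\in\mathbf Z$ of (5.6), as $\sigma\to0$,*
$$R_\rho(\sigma)=C_\rho T(F)^2\sigma^{r_\rho}+\mathcal O(\sigma^{r_\rho+1}).\tag{0.2}$$
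*If $H^\cdot(Z,F)=0$, then $C_\rho=1$ and $r_\rho=0$, so that $R_\rho(0)=T(F)^2$.*

### 0.2. Earlier proofs and the present one

The proof in [S1, SY] separates three classes of groups and uses the classification of real simple Lie algebras. It evaluates the orbital integrals by Bismut's formula [B, Theorem 6.1.1]. For the acyclic case it uses the Hecht–Schmid character formula and the work of Vogan–Zuckerman, Vogan and Salamanca-Riba on unitary representations with cohomology. Shen's later treatment [S2] allows more general twists. It still rests on the Selberg zeta functions of [S1, S3] and on the same results on unitary representations.

We keep the plan of [F1, MS, S1], which is to factor $R_\rho$ into determinants of Casimir operators. We also keep Shen's insight that the relevant bundles exist on $Z$ only virtually ([S1, Section 6], [S3, Section 3.4]). We change three things.

1. One class function on $K$ defines all the virtual bundles, for every $G$, and is compatible with the centralizer of every vector of $\mathfrak p$. No case distinction on $G$ remains.
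2. We use compactly supported wave kernels. The non elliptic orbital integrals follow by descent. Their vanishing near the elliptic elements forces the elliptic terms to be supported at time zero, which is all we need.
3. The virtual bundles involve only small representations of $K$. For these, the Dirac inequality shows that the kernel of the Casimir operator consists of harmonic forms.

Several ingredients have close antecedents. Descent combined with Euler–Poincaré functions on a Levi subgroup is Deitmar's method [De]. Wave traces are used in rank one by Bunke and Olbrich [BO]. Kostant's theorem is used to factor Ruelle functions in [Mü]. Lemma 3.3 is a weak form of Harish-Chandra's limit formula [HC]. The small representations are the unitarily small $K$-types of Salamanca-Riba and Vogan, who relate them to the Dirac operator [SV, Sections 6–7], and the estimate in Section 4 belongs to the theory of Dong's spin norm [Do]. We claim no novelty for that estimate, only for its use here.

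Besides basic Lie theory and elliptic theory, we quote five classical results: Kostant's theorem, Kuga's formula, the local Lefschetz formula, Parthasarathy's formula, and the theorem of Parthasarathy–Ranga Rao–Varadarajan. Each is stated where it is used.

### 0.3. Organisation of the article

Section 1 sets up the trace formula. Section 2 constructs the virtual representations, and Section 3 treats their orbital integrals. Section 4 studies the kernels of their Casimir operators. Section 5 proves Theorem 0.1.

### 0.4. Notation

Throughout, $\dim\mathfrak p$ is odd. Brackets of operators are supercommutators, and $\operatorname{Tr_s}$ is the supertrace. A $\mathbf Z_2$-graded representation of $K$ is identified with its class in the complex representation ring $R(K)$. We write $Z(\cdot)$ for a centralizer in $G$ and $K_x=K\cap Z(x)$. If $Y$ is a symmetric space, its Euler form is a constant $e(Y)$ times its volume form, with $e(\text{point})=1$.

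## 1. Preliminaries

This section collects standard material. Subsection 1.1 concerns closed geodesics, subsection 1.2 determinants, and subsection 1.3 the trace formula.

### 1.1. Semisimple elements and closed geodesics

The group $K$ is connected and $\dim\mathfrak p$ is odd. Hence every torus of $K$, and so every element of $K$, fixes a unit vector of $\mathfrak p$.

An element $\gamma\in G$ is semisimple if it is conjugate to
$$e^{\ell x}k,\qquad \ell\ge0,\quad x\in\mathfrak p,\quad |x|=1,\quad k\in K_x.\tag{1.1}$$
We recall the elementary structure theory [B, Chapter 3]. The conjugacy class of $\gamma$ is closed. The number $\ell=\ell_\gamma$ is the minimum of $d(y,\gamma y)$ on $X$, and $\gamma$ is called elliptic if $\ell=0$.

For $\gamma$ of the form (1.1), the group $Z(\gamma)$ is $\theta$-stable, and its symmetric space $X(\gamma)\subset X$ is the set where this minimum is attained. If $\ell>0$, then $Z(\gamma)=Z(x)\cap Z(k)$ and $X(\gamma)=\mathbf R\times X^\perp(\gamma)$, with $\gamma$ translating the first factor by $\ell$.

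We normalize the Haar measure of each reductive group to be the Riemannian measure on its symmetric space times the probability measure on its maximal compact subgroup.

The elements of $\Gamma$ are semisimple, and $\Gamma_\gamma=\Gamma\cap Z(\gamma)$ is cocompact in $Z(\gamma)$ [Se, Lemmas 1 and 2]. By cocompactness, only finitely many classes have $\ell_\gamma$ below a given bound. For $[\gamma]\in[\Gamma_+]$, one has $B_{[\gamma]}=\Gamma_\gamma\backslash X(\gamma)$, and $\mathbb S^1=\mathbf R/\ell_\gamma\mathbf Z$ acts by translation. The multiplicity is $m_{[\gamma]}=nq$, where $n$ and $q$ are the orders of the kernels of the actions of $\Gamma_\gamma$ on $X(\gamma)$ and of $\mathbb S^1$ on $B_{[\gamma]}$.

**Proposition 1.1.** *For $[\gamma]\in[\Gamma_+]$,*
$$\ell_\gamma\,w(\gamma)=\operatorname{Tr}[\rho(\gamma)]\operatorname{vol}(\Gamma_\gamma\backslash Z(\gamma))\,e(X^\perp(\gamma)).\tag{1.2}$$

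*Proof.* The orbifold $\mathbb S^1\backslash B_{[\gamma]}$ is locally isometric to a finite quotient of $X^\perp(\gamma)$. A generic circle orbit has length $\ell_\gamma/q$. So the integral $\chi_{\rm orb}$ of the Euler form equals $e(X^\perp(\gamma))\,q\operatorname{vol}(B_{[\gamma]})/\ell_\gamma$. Finally, $\operatorname{vol}(\Gamma_\gamma\backslash Z(\gamma))=\operatorname{vol}(B_{[\gamma]})/n$. ∎

### 1.2. Casimir operators and determinants

Let $C^{\mathfrak g}=-\sum e_i^2+\sum f_j^2$, where $(e_i)$ and $(f_j)$ are orthonormal bases of $\mathfrak p$ and $\mathfrak k$. A unitary representation $V$ of $K$ defines a bundle on $X$. Its sections are the maps $u:G\to V$ with $u(gk)=k^{-1}u(g)$. On them $C^{\mathfrak g}$ acts as the Bochner Laplacian plus a constant endomorphism. We call this operator $C_V$.

Let $C_V^Z$ be the induced operator on $\Gamma$-invariant sections with coefficients in $\mathbf C^r$. For $V=\Lambda^\cdot\mathfrak p_{\mathbf C}^*$ it is $\Box^Z$, by Kuga's formula (subsection 3.1), and $\ker\Box^Z\simeq H^\cdot(Z,F)$.

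The operator $C^Z_V$ has discrete spectrum, bounded below, and its heat trace has the usual short time expansion [Ma, Proposition 2.1]. Hence its eigenvalues obey Weyl's bound, and the regularized determinant $\det_V(z)=\det(C_V^Z+z)$ is entire in $z$ [Vo]. Near zero,
$${\det}_V(z)=d_V\,z^{r_V}(1+\mathcal O(z)),\qquad r_V=\dim\ker C^Z_V,\quad d_V\ne0.\tag{1.3}$$
If $C_V^Z\ge0$, then $d_V=\det'C^Z_V$. We extend $\det_V$ and $d_V$ multiplicatively, and $r_V$ additively, to $V\in R(K)$.

### 1.3. Wave kernels and the trace formula

Let $\mathcal T$ be the space of even functions in $C_c^\infty(\mathbf R)$. For $\psi\in\mathcal T$, put
$$\widehat\psi(\lambda)=\int_{\mathbf R}\psi(s)\cos(s\sqrt\lambda)\,ds .$$
The same formula, applied to $g_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$, gives $e^{-t\lambda}$.

Let $A$ be $C_V$ plus a real constant, and let $\operatorname{supp}\psi\subset[-R,R]$. By finite propagation speed and elliptic estimates [CGT],
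$$(\widehat\psi(A)u)(g)=\int_Gp(g')u(gg')\,dg'.$$
Here $p$ is smooth, $p(kgk')=kp(g)k'$, and $p(g)=0$ when $g$ moves the base point by more than $R$. For each $j$ there are $C,N$, independent of $\psi$ and $R$, with
$$\|p\|_{C^j}\le Ce^{CR}\|\psi\|_{C^N}.\tag{1.4}$$

For semisimple $\gamma$ and $f\in C_c^\infty(G)$, let $O_\gamma(f)=\int_{Z(\gamma)\backslash G}f(g^{-1}\gamma g)\,dg$. This is a distribution invariant under conjugation. We write $O_\gamma[\widehat\psi(A)]=O_\gamma(f)$ for $f=\operatorname{Tr_s}p$. This $f$ is invariant under conjugation by $K$ and depends only on the class of $V$ in $R(K)$. We use the same notation on reductive subgroups of $G$.

Integrating the kernel over $\Gamma\backslash G$ gives the Selberg trace formula
$$\operatorname{Tr_s}\widehat\psi(A^Z)=\int_{\Gamma\backslash G}\sum_{\gamma\in\Gamma}\operatorname{Tr}[\rho(\gamma)]f(g^{-1}\gamma g)\,dg=\sum_{[\gamma]}\operatorname{Tr}[\rho(\gamma)]\operatorname{vol}(\Gamma_\gamma\backslash Z(\gamma))\,O_\gamma(f).\tag{1.5}$$

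## 2. Virtual representations of $K$

Here we construct the bundles whose determinants will factor $R_\rho$. Subsection 2.1 attaches graded representations to a unit vector of $\mathfrak p$. Subsection 2.2 shows that they all come from one family in $R(K)$.

### 2.1. The Levi subgroup of a unit vector

Fix a unit vector $x\in\mathfrak p$. Its centralizer splits as $L=Z(x)=e^{\mathbf Rx}\times M$. The group $M$ is reductive, possibly disconnected, with maximal compact subgroup $K_x$. Its Lie algebra $\mathfrak m$ is the orthogonal of $x$ in $\mathfrak l$. Put $\mathfrak p_{\mathfrak m}=\mathfrak p\cap\mathfrak m$ and $X_M=M/K_x$.

Let $\mathfrak n$ be the sum of the positive eigenspaces of $\operatorname{ad}x$, and $N=\exp\mathfrak n$. Then $G=LNK$, and as representations of $K_x$,
$$\mathfrak p\simeq\mathbf Rx\oplus\mathfrak p_{\mathfrak m}\oplus\mathfrak n.\tag{2.1}$$

Let $\delta(y)=|\det\operatorname{Ad}(y)|_{\mathfrak n}|^{1/2}$ for $y\in L$. Let $\eta\in\mathfrak p\cap\mathfrak l$ be the vector dual to $d\delta$ under $B$. Consider the graded representation of $L$
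$$H^\cdot(\mathfrak n,\mathbf C)\otimes\delta=\bigoplus_{c\in\mathbf R}E_c,$$
where $x$ acts on $E_c$ by $c$.

Kostant's theorem [Ko, Theorem 5.14] says that the highest weights of $H^\cdot(\mathfrak n,\mathbf C)$ have the form $w\varrho_{\mathfrak g}-\varrho_{\mathfrak g}$. Here $\varrho_{\mathfrak g}$ is the half sum of the positive roots and $w$ lies in the Weyl group. After the twist by $\delta$, the operator $C^{\mathfrak l}$ therefore acts by $|\varrho_{\mathfrak l}|^2-|\varrho_{\mathfrak g}|^2=-|\eta|^2$. Since $C^{\mathfrak l}=C^{\mathfrak m}-x^2$,
$$C^{\mathfrak m}|_{E_c}=c^2-|\eta|^2.\tag{2.2}$$

The supertrace on cohomology equals the supertrace on $\Lambda^\cdot\mathfrak n^*$. So for $k\in K_x$ and $s\in\mathbf R$,
$$D(e^{sx}k):=\delta(e^{sx})\det\big(1-\operatorname{Ad}(e^{sx}k)^{-1}\big)\big|_{\mathfrak n}=\sum_ce^{cs}\operatorname{Tr_s}^{E_c}[k].\tag{2.3}$$
This number is positive when $s>0$.

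### 2.2. The family $V_c$

Let $T$ be a maximal torus of $K$, with Weyl group $W$. Write the weights of $\mathfrak p_{\mathbf C}$, with multiplicity, as $0,\pm\beta_1,\dots,\pm\beta_d$. Some $\beta_i$ may vanish. Set
$$\Pi=\Big\{\sum t_i\beta_i:\ |t_i|\le\tfrac12\Big\}.$$
This polytope is invariant under $W$ and under $-1$. The weights of $\Lambda^\cdot\mathfrak p_{\mathbf C}$ lie in $2\Pi$.

**Proposition 2.1.** *There are $V_c\in R(K)$, $c\in\mathbf R$, only finitely many of them nonzero, with the following properties.*

1. *For every unit vector $x\in\mathfrak p$, one has $V_c|_{K_x}=\Lambda^\cdot\mathfrak p_{\mathfrak m}^*\otimes E_c$ in $R(K_x)$.*
2. *$V_c=V_{-c}$, and $\sum_cV_c=\sum_i(-1)^{i-1}i\,\Lambda^i\mathfrak p^*_{\mathbf C}$.*
3. *Every irreducible constituent of $V_c$ has its highest weight in $2\Pi$.*

*Proof.* Let $k\in K$, and let $\mathfrak p^k\neq0$ be its fixed space. For a unit vector $x\in\mathfrak p^k$, set
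$$\chi(k,s)=\det(1-\operatorname{Ad}k)|_{\mathfrak p_{\mathfrak m}}\;D(e^{sx}k).\tag{2.4}$$
We claim that this does not depend on $x$. The maximal abelian subspaces of $\mathfrak p^k$ are conjugate under $K\cap Z(k)$.

- If their dimension is at least two, every $x$ commutes with a nonzero vector of $\mathfrak p^k$ orthogonal to $x$. That vector lies in $\mathfrak p_{\mathfrak m}$, so (2.4) vanishes.
- If their dimension is one, any two choices of $x$ are conjugate up to sign under $K\cap Z(k)$. Conjugation preserves (2.4). So does $x\mapsto-x$, as one sees by applying $\theta$.

Thus $\chi(\cdot,s)$ is a class function on $K$. By (2.3) it has the form $\sum_ce^{cs}\chi_c$, and each $\chi_c$ is a class function. On $T$ we may use a single $T$-fixed vector $x$. This shows that only finitely many $\chi_c$ are nonzero, and that each $\chi_c|_T$ is a virtual character of $T$. Since $R(K)=R(T)^W$, the function $\chi_c$ is the character of some $V_c\in R(K)$. Now (1) is (2.4).

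On $\mathfrak n$, the operator $a=e^{s\operatorname{ad}x/2}$ is symmetric, $u=\operatorname{Ad}k$ is orthogonal, and they commute. We have $D(e^{sx}k)=\det(a-a^{-1}u^{-1})$. Transposing gives
$$D(e^{-sx}k)=\det(-u)|_{\mathfrak n}\,D(e^{sx}k).$$
In the same way, the first factor of (2.4) is unchanged on multiplication by $\det(-u)|_{\mathfrak p_{\mathfrak m}}$. By (2.1), the product of these two signs is $\det(-\operatorname{Ad}k)$ on $x^\perp\subset\mathfrak p$. This equals $1$, because $\dim x^\perp$ is even and $K$ is connected. Hence $\chi(k,-s)=\chi(k,s)$, that is, $V_c=V_{-c}$. Also,
$$\chi(k,0)=\det(1-\operatorname{Ad}k)|_{x^\perp}=-\frac{d}{dt}\Big|_{t=1}\det(1-t\operatorname{Ad}k)|_{\mathfrak p},$$
which completes the proof of (2).

By (1) and (2.1), the weights occurring in $\chi_c|_T$ lie in $2\Pi$. Suppose that (3) fails. Among the highest weights of constituents lying outside $2\Pi$, choose $\mu$ of largest norm. If $\mu$ were a weight of another constituent, the highest weight of that constituent would lie outside $2\Pi$ and be longer. So $\mu$ does not cancel in $\chi_c|_T$, a contradiction. ∎

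From now on we put
$$A_c=C_{V_c}-c^2,$$
so that $A_c=A_{-c}$.

## 3. Orbital integrals

We now study $O_\gamma[\widehat\psi(A_c)]$. Subsection 3.1 proves an index formula on $M$. Subsection 3.2 deduces the non elliptic orbital integrals from it, and subsection 3.3 handles the elliptic ones.

### 3.1. An index formula on $M$

Let $E$ be a finite dimensional representation of $M$ on which $C^{\mathfrak m}$ acts by a scalar $C^{\mathfrak m,E}$. The sections associated with $\Lambda^\cdot\mathfrak p_{\mathfrak m}^*\otimes E$ are identified with $\Omega^\cdot(X_M)\otimes E$ by letting $m$ act on the $E$-component of $u(m)$. Let $d$ be the de Rham operator. Kuga's formula [BW, II.2] states that
$$\Delta_E:=C^{\mathfrak m}-C^{\mathfrak m,E}=[d,\partial]$$
for an invariant first order operator $\partial$. For trivial $E$, this is the Hodge Laplacian $\Delta$.

We also need the local Lefschetz formula ([Gi]; see also [BG, Theorems 13.13 and 13.15]). Let $k$ be an isometry of a Riemannian manifold $Y$, with fixed set $Y^k$. Integrate the pointwise supertrace of $ke^{-t\Delta}$ over a normal disc to $Y^k$ at $y$, with respect to $dv_Y/dv_{Y^k}$. As $t\to0$, the integral tends to the Euler density of $Y^k$ at $y$.

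**Proposition 3.1.** *For $k\in K_x$ and $\psi\in\mathcal T$,*
$$O_k^M[\widehat\psi(\Delta_E)]=\widehat\psi(0)\operatorname{Tr}^E[k]\;e(X_M^k).\tag{3.1}$$

*Proof.* Consider the algebra of invariant operators on $\Omega^\cdot(X_M)\otimes E$ given by convolution with compactly supported distributions on $M$. The operators with smooth kernel form an ideal. Since $O_k^M$ is an invariant distribution, it vanishes on $[d,A]$ for $A$ in this ideal.

By linearity we may assume that $\widehat\psi(0)=1$. Take any $\phi\in\mathcal T$ with $\widehat\phi(0)=1$, and put
$$P=\widehat\psi(\Delta_E),\qquad Q=\widehat\phi(\Delta)\otimes1.$$
Both operators lie in the ideal and commute with $d$. By the Paley–Wiener theorem, $(1-\widehat\psi(\lambda))/\lambda$ is the transform of a compactly supported distribution, and likewise for $\phi$. So Kuga's formula gives $1-P=[d,A]$ and $1-Q=[d,A']$ with $A,A'$ in the algebra. Then
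$$P-PQ=[d,PA'],\qquad Q-PQ=[d,AQ].$$
The kernel of $Q$ at $m$ is the kernel of $\widehat\phi(\Delta)$ tensored with the action of $m$ on $E$. Therefore
$$O^M_k[P]=O^M_k[Q]=\operatorname{Tr}^E[k]\;O^M_k[\widehat\phi(\Delta)].$$

Let $\phi$ be $g_t$ multiplied by a fixed even cutoff, equal to $1$ near $0$, and normalized by $\widehat\phi(0)=1$. The kernels of $\widehat\phi(\Delta)$ and $e^{-t\Delta}$ differ uniformly by $\mathcal O(t^\infty)$. The centralizer of $k$ in $M$ is transitive on $X_M^k$. So $O^M_k[\widehat\phi(\Delta)]$ is an integral over one normal fibre to $X_M^k$, with respect to $dv_{X_M}/dv_{X_M^k}$. The integrand is supported in a fixed disc. By the local Lefschetz formula, the integral tends to $e(X_M^k)$ as $t\to0$. ∎

### 3.2. Non elliptic elements

**Theorem 3.2.** *Let $\gamma=e^{\ell x}k$ be as in (1.1), with $\ell>0$. For $c\in\mathbf R$ and $\psi\in\mathcal T$,*
$$O_\gamma[\widehat\psi(A_c)]=\psi(\ell)\,e(X^\perp(\gamma))\,\frac{\operatorname{Tr_s}^{E_c}[k]}{D(\gamma)}.\tag{3.2}$$

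*Proof.* Let $p$ be the kernel of $\widehat\psi(A_c)$, and $f=\operatorname{Tr_s}p$.

*Step 1. Sections invariant under $N$.* Choose bases $(X_i)$ of $\mathfrak n$ and $(Y_i)$ of $\theta\mathfrak n$ that are dual under $B$. Then $\sum[X_i,Y_i]=2\eta$, and so
$$C^{\mathfrak g}=C^{\mathfrak l}+2\eta-2\sum X_iY_i.$$
The left $N$-invariant sections on $X$ correspond bijectively to the sections $v$ on $L/K_x$, through $u|_L=\delta v$. For such $u$, the term $X_iY_iu$ vanishes on $L$. Moreover $\delta^{-1}(C^{\mathfrak l}+2\eta)\delta=C^{\mathfrak l}+|\eta|^2$. Hence $A_c$ corresponds to
$$A_c^L=C^{\mathfrak l}+|\eta|^2-c^2.$$
By uniqueness for the wave equation, $\widehat\psi(A_c)$ corresponds to $\widehat\psi(A^L_c)$.

Normalize $dn$ so that $dg=dy\,dn\,dk$ for $g=ynk\in LNK$. Evaluating $\widehat\psi(A_c)u$ at $1$ shows that the kernel of $\widehat\psi(A_c^L)$ is
$$p^L(y)=\delta(y)\int_Np(yn)\,dn.\tag{3.3}$$

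*Step 2. Descent.* Since $Z(\gamma)\subset L$,
$$O_\gamma(f)=\int_{Z(\gamma)\backslash L}\int_Nf(n^{-1}y^{-1}\gamma yn)\,dn\,dy.$$
For $\gamma'=y^{-1}\gamma y$, the map $n\mapsto\gamma'^{-1}n^{-1}\gamma'n$ is a diffeomorphism of $N$. Its Jacobian is $\det(1-\operatorname{Ad}\gamma^{-1})|_{\mathfrak n}$. By (2.3) and (3.3),
$$O_\gamma[\widehat\psi(A_c)]=D(\gamma)^{-1}O^L_\gamma[\widehat\psi(A_c^L)].\tag{3.4}$$

*Step 3. Separation of variables.* By Proposition 2.1(1), on the right of (3.4) we may replace $V_c$ by $\Lambda^\cdot\mathfrak p_{\mathfrak m}^*\otimes E_c$. By (2.2), on $L/K_x=\mathbf R\times X_M$ we then have
$$A_c^L=-\partial_s^2+\Delta_{E_c}.$$
Let $f^L(s,m)$ be the supertrace of the kernel of $\widehat\psi(A^L_c)$. Its Fourier transform in $s$, at $\nu\in\mathbf R$, is the supertrace of the kernel of $\widehat\psi(\nu^2+\Delta_{E_c})$.

One of the square roots of $\nu^2+z^2$ is within $|\nu|$ of $z$. So by the Paley–Wiener theorem, $\lambda\mapsto\widehat\psi(\nu^2+\lambda)$ is again the transform of an element of $\mathcal T$. Proposition 3.1 gives
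$$\int_{\mathbf R}e^{i\nu s}\,O^M_k\big(f^L(s,\cdot)\big)\,ds=\widehat\psi(\nu^2)\operatorname{Tr_s}^{E_c}[k]\;e(X_M^k).$$
Invert the Fourier transform at $s=\ell$. Since $X^\perp(\gamma)=X_M^k$, (3.4) becomes (3.2). ∎

### 3.3. Elliptic elements

**Lemma 3.3.** *Let $f\in C_c^\infty(G)$ and $\epsilon>0$. If $O_g(f)=0$ for every semisimple $g$ with $0<\ell_g<\epsilon$, then $O_\gamma(f)=0$ for every elliptic $\gamma$.*

*Proof.* We may assume that $\gamma\in K$. Let $Z^0$ be the identity component of $Z(\gamma)$, and $\mathfrak z$ its Lie algebra. Let $U\subset\mathfrak z$ consist of the matrices whose eigenvalues have modulus at most a small number $\epsilon'$. Choose a smooth function $\kappa$ on $\mathfrak z$ that depends only on the characteristic polynomial, is supported in $U$, and has $\kappa(0)=1$.

For $Y\in U$, the eigenvalues of $\gamma e^Y$ lie in small disjoint discs around the eigenvalues $\lambda$ of $\gamma$. The holomorphic functional calculus recovers $\gamma$ and $Y$ from $\gamma e^Y$, using the functions $\lambda$ and $\log(z/\lambda)$ on these discs. These operations are continuous and commute with conjugation.

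So the conditions $Y\in U$ and $y^{-1}\gamma e^Yy\in\operatorname{supp}f$ keep both $y^{-1}\gamma y$ and $y^{-1}Yy$ bounded. As the class of $\gamma$ is closed, $y$ stays in a compact subset of $Z^0\backslash G$. For $y$ in a compact set of representatives, $Y$ stays bounded. We can therefore define
$$I(\tau)=\int_{Z^0\backslash G}\int_{\mathfrak z}e^{i\tau B(Y,Y)}\kappa(Y)f(y^{-1}\gamma e^Yy)\,dY\,dy.$$
The form $B$ is nondegenerate on $\mathfrak z$. By stationary phase, $\tau^{\dim\mathfrak z/2}I(\tau)$ tends to a nonzero constant times $O_\gamma(f)$ as $\tau\to+\infty$.

On the other hand, apply Weyl's integration formula on $\mathfrak z$. It writes $I(\tau)$ as a sum, over $\theta$-stable Cartan subalgebras $\mathfrak h\subset\mathfrak z$, of weighted integrals of $O_{\gamma e^Y}(f)$ over the regular $Y\in\mathfrak h\cap U$. The element $\gamma e^Y=e^{Y_{\mathfrak p}}(\gamma e^{Y_{\mathfrak k}})$ is semisimple, with $\ell=|Y_{\mathfrak p}|$. The eigenvalues of the symmetric matrix $Y_{\mathfrak p}$ are the real parts of those of $Y$. Hence $\ell<\epsilon$ if $\epsilon'$ is small.

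Finally, $\mathfrak h\not\subset\mathfrak k$. Otherwise $\gamma$ and $\exp\mathfrak h$ would lie in a maximal torus of $K$. A nonzero vector of $\mathfrak p$ fixed by that torus would lie in $\mathfrak z$ and commute with $\mathfrak h$, which is impossible. Thus $\ell>0$ for almost every $Y$, and $I(\tau)=0$ for all $\tau$. ∎

**Corollary 3.4.** *If $\gamma$ is elliptic, then $\psi\mapsto O_\gamma[\widehat\psi(A_c)]$ is a finite linear combination of the functionals $\psi^{(2j)}(0)$.*

*Proof.* By (1.4) it is an even distribution. By Theorem 3.2 and Lemma 3.3, it vanishes when $\psi$ vanishes near $0$. ∎

## 4. The kernel of the Casimir operator

This section shows that $r_{V_c}=0$ when $F$ is acyclic. Subsection 4.1 proves a convexity lemma, which subsection 4.2 combines with the Dirac inequality.

### 4.1. Weights of the spin module

Let $S$ be an irreducible module over the complex Clifford algebra of $\mathfrak p$. It is a unitary representation of $\mathfrak k$, with weights $\frac12\sum\pm\beta_i$. Their convex hull is $\Pi$. As $\mathfrak k$-modules, $S\simeq S^*$ and $\operatorname{End}S\simeq\Lambda^{\rm even}\mathfrak p_{\mathbf C}$. Fix positive roots of $\mathfrak k$, with half sum $\varrho$.

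**Lemma 4.1.** *If $\mu\in2\Pi$ is dominant, there is an irreducible summand of $S$ whose highest weight $\nu$ satisfies $\mu-\nu\in\Pi$.*

*Proof.* For $0<t<1$, consider
$$\xi\longmapsto\sum_i\log\cosh\langle\beta_i,\xi\rangle-t\langle\mu,\xi\rangle.$$
This function depends only on the numbers $\langle\beta_i,\xi\rangle$. It is at least $(1-t)\sum|\langle\beta_i,\xi\rangle|-d\log2$, so it attains its minimum. The first term is $W$-invariant and $\mu$ is dominant, so the minimum is attained at a dominant $\xi$. There,
$$t\mu=\sum_i\tanh\langle\beta_i,\xi\rangle\,\beta_i.$$

Choose a regular dominant $\xi'$ close to $\xi$ and orthogonal to no nonzero $\beta_i$. Let $\varepsilon_i$ be the sign of $\langle\beta_i,\xi'\rangle$, with $\varepsilon_i=1$ if $\beta_i=0$. The weight $\nu=\frac12\sum\varepsilon_i\beta_i$ maximizes $\langle\cdot,\xi'\rangle$ among the weights of $S$. So it is the highest weight of a summand.

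Since $\varepsilon_i\tanh\langle\beta_i,\xi\rangle\in[0,1]$, we have $t\mu-\nu\in\Pi$. There are finitely many possible $\nu$, so we may let $t\to1$. ∎

### 4.2. The Dirac inequality

Let $\Omega=-\sum f_j^2$. On an irreducible $\mathfrak k$-module of highest weight $\lambda$, it acts by $|\lambda+\varrho|^2-|\varrho|^2$. We use two classical results.

- *Parthasarathy's formula* ([P]; [BW, II.6]). The operator $\Omega$ acts on $S$ by a scalar $\Omega_S$. Let $\mathcal H$ be the space of smooth vectors of a unitary representation of $G$, and let $\mathrm{cl}$ denote Clifford multiplication. Then $\mathcal D=\sum e_i\otimes\mathrm{cl}(e_i)$ is symmetric on $\mathcal H\otimes S$, and
$$\mathcal D^2=C^{\mathfrak g}\otimes1+\Omega-\Omega_S,\tag{4.1}$$
where $\Omega$ is taken for the diagonal action of $\mathfrak k$.
- *The theorem of Parthasarathy–Ranga Rao–Varadarajan* [PRV, Corollary 1 to Theorem 2.1]. If $U_\mu,U_\nu$ are irreducible with highest weights $\mu,\nu$, then $U_\mu\otimes U_\nu^*$ contains the irreducible module with extremal weight $\mu-\nu$.

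**Theorem 4.2.** *Let $V$ be an irreducible representation of $K$ with highest weight in $2\Pi$. If $\ker C_V^Z\ne0$, then $V$ is a summand of $\Lambda^\cdot\mathfrak p^*_{\mathbf C}$, and hence $H^\cdot(Z,F)\neq0$.*

*Proof.* Let $\mathcal H$ be the space of smooth maps $u:G\to\mathbf C^r$ with $u(\gamma g)=\rho(\gamma)u(g)$ for $\gamma\in\Gamma$. It carries the $L^2$ product on $\Gamma\backslash G$. A nonzero element of $\ker C^Z_V$ gives a $K$-submodule $U\simeq V^*$ of $\mathcal H$ annihilated by $C^{\mathfrak g}$. Its highest weight $\mu$ lies in $2\Pi$.

Choose $\nu$ as in Lemma 4.1. Since $S\simeq S^*$, the module $U\otimes S$ contains an irreducible module $U'$ with extremal weight $\mu-\nu$. Its highest weight $\lambda$ lies in $\Pi$. Put $b^2=\Omega_S+|\varrho|^2$ with $b\geq0$. Applying (4.1) to a vector of $U'$ gives
$$|\lambda+\varrho|\ge b.$$

Every weight $\omega$ of $S$ satisfies $|\omega+\varrho|\le b$, with equality only if $\omega$ is the highest weight of a summand. Now $\lambda$ is a convex combination of these weights, and balls are strictly convex. Hence $\lambda$ is itself the highest weight of a summand of $S$.

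So $U'$ occurs in both $S$ and $U\otimes S$. This gives $(U\otimes\operatorname{End}S)^{\mathfrak k}\ne0$. Therefore $V\simeq U^*$ occurs in $\Lambda^\cdot\mathfrak p_{\mathbf C}\simeq\Lambda^\cdot\mathfrak p_{\mathbf C}^*$, and $\ker C^Z_V$ embeds in $\ker\Box^Z$. ∎

With Proposition 2.1(3), this yields the following.

**Corollary 4.3.** *If $H^\cdot(Z,F)=0$, then $r_{V_c}=0$ for every $c$.*

## 5. The Ruelle zeta function and the analytic torsion

It remains to assemble the pieces. Subsection 5.1 makes the trace formula explicit, subsection 5.2 factors $R_\rho$, and subsection 5.3 concludes.

### 5.1. The trace formula for $A_c$

For $[\gamma]\in[\Gamma_+]$, choose a conjugate $e^{\ell x}k$ as in (1.1), and set
$$w_c(\gamma)=w(\gamma)\,\frac{\operatorname{Tr_s}^{E_c}[k]}{D(e^{\ell x}k)}.$$
By (1.2) and (3.2), the contribution of $[\gamma]$ to (1.5) for $A_c$ is $\ell_\gamma w_c(\gamma)\psi(\ell_\gamma)$. In particular, $w_c=0$ whenever $V_c=0$. By (2.3),
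$$w(\gamma)=\sum_{c:\,V_c\ne0}w_c(\gamma)e^{c\ell_\gamma}.\tag{5.1}$$

**Proposition 5.1.** *There is $C>0$ such that, for $R\ge1$,*
$$\sum_{[\gamma]\in[\Gamma_+],\ \ell_\gamma\le R}|w_c(\gamma)|\le Ce^{CR}.\tag{5.2}$$
*There are constants $b_{c,j}=b_{-c,j}$, only finitely many of them nonzero, such that for $t>0$,*
$$\operatorname{Tr_s}e^{-tA_c^Z}=\sum_{[\gamma]\in[\Gamma_+]}\ell_\gamma w_c(\gamma)g_t(\ell_\gamma)+\sum_{j\ge0}b_{c,j}\,t^{-j-1/2}.\tag{5.3}$$

*Proof.* Take $\psi\in\mathcal T$ equal to $1$ on $[-R,R]$, supported in $[-R-1,R+1]$, and with derivatives bounded independently of $R$. Let $f$ be the supertrace of the kernel of $\widehat\psi(A_c)$. Unfolding as in (1.5) gives
$$\sum_{\ell_\gamma\le R}\ell_\gamma|w_c(\gamma)|\le r\int_{\Gamma\backslash G}\sum_{\gamma\in\Gamma}|f(g^{-1}\gamma g)|\,dg.$$
The volume growth of $X$ is at most exponential, so the inner sum has at most $Ce^{CR}$ nonzero terms. By (1.4), each is at most $Ce^{CR}$. The positive lengths are bounded away from zero, and (5.2) follows.

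There are finitely many elliptic classes. By (1.5) and Corollary 3.4, for every $\psi\in\mathcal T$,
$$\operatorname{Tr_s}\widehat\psi(A_c^Z)=\sum_{[\gamma]\in[\Gamma_+]}\ell_\gamma w_c(\gamma)\psi(\ell_\gamma)+\sum_ja_{c,j}\,\psi^{(2j)}(0).$$
The last sum is finite, and $a_{c,j}=a_{-c,j}$ because $A_c=A_{-c}$.

Apply this to $\psi(s)=\kappa(s/R)g_t(s)$, where $\kappa\in\mathcal T$ equals $1$ near $0$, and let $R\to\infty$. Dominated convergence applies on the left by Weyl's bound, and on the right by (5.2). Since $g_t^{(2j)}(0)$ is a constant times $t^{-j-1/2}$, we obtain (5.3). ∎

### 5.2. A product formula

**Theorem 5.2.** *The series in (0.1) converges absolutely for $\operatorname{Re}\sigma\gg1$. There is an odd polynomial $P$ such that*
$$R_\rho(\sigma)=e^{P(\sigma)}\prod_c{\det}_{V_c}(\sigma^2-2c\sigma)^{-1}.\tag{5.4}$$
*In particular, $R_\rho$ extends meromorphically to $\mathbf C$.*

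*Proof.* Convergence follows from (5.1) and (5.2). For large real $\sigma$, by definition,
$$-\log{\det}_{V_c}(\sigma^2-c^2)=\frac{\partial}{\partial z}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-t\sigma^2}\operatorname{Tr_s}e^{-tA^Z_c}\,dt.$$
Insert (5.3). By (5.2), the integral of the sum over $[\Gamma_+]$ converges absolutely for every $z$. We have
$$\int_0^\infty e^{-t\sigma^2}\,\ell\,g_t(\ell)\,\frac{dt}t=e^{-\sigma\ell}.$$
The term $t^{-j-1/2}$ contributes $\Gamma(-j-\frac12)\sigma^{2j+1}$. Thus
$$-\log{\det}_{V_c}(\sigma^2-c^2)=\sum_{[\gamma]\in[\Gamma_+]}w_c(\gamma)e^{-\sigma\ell_\gamma}+Q_c(\sigma),\tag{5.5}$$
where $Q_c=Q_{-c}$ is an odd polynomial.

Replace $\sigma$ by $\sigma-c$ in (5.5), sum over $c$, and use (5.1). This gives (5.4) for large real $\sigma$, with $P(\sigma)=-\sum_cQ_c(\sigma-c)$. The polynomial $P$ is odd, because $Q_c=Q_{-c}$ is odd. Analytic continuation finishes the proof. ∎

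### 5.3. Proof of Theorem 0.1

Write $r_c=r_{V_c}$, so that $r_c=r_{-c}$. Define
$$C_\rho=\prod_{c>0}(-4c^2)^{-r_c},\qquad r_\rho=-2\sum_{c\ge0}r_c.\tag{5.6}$$
By Proposition 2.1(2) and the multiplicativity of $d_V$,
$$\prod_cd_{V_c}^{-1}=\prod_i{\det}'\big(\Box^Z|_{\Omega^i(Z,F)}\big)^{(-1)^ii}=T(F)^2.$$
Since $P(0)=0$, equations (1.3) and (5.4) give
$$R_\rho(\sigma)=T(F)^2\,\sigma^{-2r_0}\prod_{c>0}\big(\sigma^2(\sigma^2-4c^2)\big)^{-r_c}\,(1+\mathcal O(\sigma)).$$
This is (0.2). If $H^\cdot(Z,F)=0$, all the $r_c$ vanish by Corollary 4.3. Then $C_\rho=1$ and $r_\rho=0$, and $R_\rho(0)=T(F)^2$. ∎

**Remark 5.3.** The constants (5.6) are those of [SY]. If $\dim\mathfrak p^T\ge3$, then (2.4) vanishes on $T$, every $V_c$ is zero, and $R_\rho=T(F)=1$. If $\dim\mathfrak p^T=1$, a unit vector of $\mathfrak p^T$ acts on $\mathfrak n$ by a scalar $|\alpha|$ [S1, Proposition 6.2], a fact we have not needed. Put $l=\frac12\dim\mathfrak n$. For $c=(l-j)|\alpha|$, the space $E_c$ is then $\Lambda^j\mathfrak n^*$ placed in degree $j$. So $r_c$ is $(-1)^j$ times the integer called $r_j$ in [SY], and (5.6) becomes the formula given there.

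## References

[B] J.-M. Bismut, *Hypoelliptic Laplacian and orbital integrals*, Ann. of Math. Stud. 177, Princeton, 2011.

[BG] J.-M. Bismut and S. Goette, *Families torsion and Morse functions*, Astérisque 275 (2001).

[BO] U. Bunke and M. Olbrich, *Theta and zeta functions for odd-dimensional locally symmetric spaces of rank one*, arXiv:dg-ga/9407012.

[BW] A. Borel and N. Wallach, *Continuous cohomology, discrete subgroups, and representations of reductive groups*, 2nd ed., Amer. Math. Soc., 2000.

[CGT] J. Cheeger, M. Gromov and M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982), 15–53.

[De] A. Deitmar, *Geometric zeta-functions of locally symmetric spaces*, arXiv:dg-ga/9511006.

[Do] C.-P. Dong, *Unitary representations with Dirac cohomology: finiteness in the real case*, arXiv:1708.00383.

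[F1] D. Fried, *Analytic torsion and closed geodesics on hyperbolic manifolds*, Invent. Math. 84 (1986), 523–540.

[F2] D. Fried, *Lefschetz formulas for flows*, Contemp. Math. 58, Part III (1987), 19–69.

[Gi] P. Gilkey, *Lefschetz fixed point formulas and the heat equation*, in Partial differential equations and geometry, Dekker, 1979. The statement is recalled in J. Álvarez López and P. Gilkey, arXiv:2004.02243, Theorem 1.16.

[HC] Harish-Chandra, *Discrete series for semisimple Lie groups II*, Acta Math. 116 (1966), 1–111.

[Ko] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961), 329–387.

[Ma] X. Ma, *Orbifolds and analytic torsions*, Trans. Amer. Math. Soc. 357 (2005), 2205–2233.

[MS] H. Moscovici and R. Stanton, *R-torsion and zeta functions for locally symmetric manifolds*, Invent. Math. 105 (1991), 185–216.

[Mü] W. Müller, *The asymptotics of the Ray–Singer analytic torsion of hyperbolic 3-manifolds*, in Metric and differential geometry, Progr. Math. 297, Birkhäuser, 2012.

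[P] R. Parthasarathy, *Dirac operator and the discrete series*, Ann. of Math. 96 (1972), 1–30.

[PRV] K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, *Representations of complex semi-simple Lie groups and Lie algebras*, Ann. of Math. 85 (1967), 383–429.

[Se] A. Selberg, *On discontinuous groups in higher-dimensional symmetric spaces*, in Contributions to function theory, Bombay, 1960, 147–164.

[S1] S. Shen, *Analytic torsion, dynamical zeta functions, and the Fried conjecture*, Anal. PDE 11 (2018), 1–74.

[S2] S. Shen, *Analytic torsion, dynamical zeta function, and the Fried conjecture for admissible twists*, arXiv:2009.04897.

[S3] S. Shen, *Complex valued analytic torsion and dynamical zeta function on locally symmetric spaces*, arXiv:2009.03427.

[SV] S. Salamanca-Riba and D. Vogan, *On the classification of unitary representations of reductive Lie groups*, Ann. of Math. 148 (1998), 1067–1133.

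[SY] S. Shen and J. Yu, *Flat vector bundles and analytic torsion on orbifolds*, arXiv:1704.08369.

[Vo] A. Voros, *Spectral functions, special functions and the Selberg zeta function*, Comm. Math. Phys. 110 (1987), 439–465.
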